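\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Rigidity of Maximal Dimensional Variations]{Constant Subbundles and Rigidity of Maximal Dimensional Variations of Hodge Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14C30}

\begin{abstract}
We give a short, coordinate-free proof of Mayer's rigidity theorem for variations of Hodge structure of maximal dimension. Robles has shown that the theorem is false as originally stated. We find the missing numerical hypothesis and show that it is necessary and sufficient for both rigidity assertions. The flexibility assertion is corrected and proved as well. The main point is that, in maximal dimension, the first derivatives of the Hodge bundles span constant subspaces.
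\end{abstract}

\maketitle

\section{Introduction}

A variation of Hodge structure is given locally by a holomorphic map to a period domain \(D\) that obeys Griffiths' condition
\[dF^p\subset F^{p-1}.\]
Submanifolds of \(D\) that obey it are called horizontal, and a \emph{germ} will always mean a germ of such a submanifold. The condition is usually not integrable, so one wants to find
\begin{itemize}
\item the largest dimension \(d\) of a germ, and
\item all germs of dimension \(d\).
\end{itemize}
Carlson \cite{C} treated weight two, and Carlson, Kasparian and Toledo \cite{CKT} studied \(d\) in all weights. Mayer \cite[Theorem 1.1]{M} stated that, depending on the Hodge numbers, the germs of dimension \(d\) are unique through each point, unique up to automorphisms, or flexible. His argument replaces the horizontal system by coupled matrix contact systems, analyzes these entry by entry, and quotes Carlson's classification. Robles \cite{R} later proved that \(d\) is attained by a Schubert variety, and she found counterexamples to Mayer's statement. So the theorem cannot be proved as printed. We determine what must be added and give a short, self-contained proof.

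Let \(w\) be the weight and let \(h_i=h^{w-i,i}>0\) be the Hodge numbers. Write \(w=2n+1\) or \(w=2n+2\). For odd \(w\) put \(c(p)=p(p+1)/2\). For even \(w\) let \(b=h_{n+1}\) be the middle Hodge number, let \(m=\lfloor b/2\rfloor\), and put
\[c(0)=0,\qquad c(1)=b,\qquad c(p)=b+(p-2)m\quad(p\geq2).\]
A \emph{type} is a sequence of integers \(a=(a_0,\ldots,a_n)\) with \(a_0=0\) and \(0\leq a_i\leq h_i\). We always write \(u_i=h_i-a_i\), and we set
\[f(a)=u_0a_1+u_1a_2+\cdots+u_{n-1}a_n+c(u_n).\]
A type is \emph{optimal} if it maximizes \(f\). It is \emph{reduced} if \(a_i=0\) whenever \(u_{i-1}=0\). There is a \emph{tie} if more than one reduced type is optimal. For even \(w\), Mayer's three numbers
\begin{align*}
q_1^{even}&=h_nh_{n-1}+h_{n-2}h_{n-3}+\cdots,\\
q_2^{even}&=c(h_n)+h_{n-1}h_{n-2}+h_{n-3}h_{n-4}+\cdots,\\
q_3^{even}&=b+(h_n-1)h_{n-1}+h_{n-2}h_{n-3}+\cdots
\end{align*}
are the values of \(f\) at the reduced types
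\begin{equation}\label{three}
(\ldots,0,h_{n-2},0,h_n),\qquad(\ldots,h_{n-3},0,h_{n-1},0),\qquad(\ldots,0,h_{n-2},0,h_n-1).
\end{equation}
Here the entries continue to alternate, except that \(a_0=0\). For \(w=2\) only the second type occurs.

\begin{thm}\label{main}
The maximal dimension \(d\) is the maximum of \(f\). If there is no tie, the following hold.
\begin{enumerate}
\item Suppose that \(w\) is odd, or that \(w\) is even and \(d=q_1^{even}\). Then exactly one germ of dimension \(d\) passes through each point of \(D\), and these germs form a holomorphic foliation.
\item Suppose that \(w\) is even and that either
\begin{enumerate}
\item \(d=q_2^{even}\), \(h_n>2\) and \(b\) is even, or
\item \(d=q_3^{even}\).
\end{enumerate}
Then any two germs of dimension \(d\) are congruent under \(\Aut(D)\).
\item Suppose that \(w\) is even, \(d=q_2^{even}\), \(h_n>1\) and \(b\) is odd. Then every integral element of dimension \(d\) is the tangent space of an infinite dimensional family of germs.
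\end{enumerate}
If there is a tie, two noncongruent germs of dimension \(d\) pass through each point.
\end{thm}

These are the three parts of Mayer's theorem, with most of his lower bounds on the Hodge numbers removed and with two hypotheses added: that there is no tie, and that \(h_n>1\) in (3). By the last assertion, his parts (1) and (2) are true exactly when there is no tie. Example~\ref{examples} shows that neither added hypothesis can be dropped from (3). When there is a tie, (3) still holds for the integral elements of the type that defines \(q_2^{even}\). If in addition all Hodge numbers exceed one, Theorem~\ref{local} decides for every integral element of dimension \(d\) whether it is rigid or flexible. We do not give such a list when there is a tie and some Hodge number equals one.

The proof has two steps. Filtering a tangent space by the first nonzero block bounds its dimension by \(f\), and shows that in the case of equality the graded pieces are full spaces of homomorphisms. The symmetry of second derivatives then traps the Hodge filtration between constant subspaces. In the rigid cases the trapped filtrations form a manifold of dimension \(d\), so they are the variation.

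Several ingredients have earlier sources. Passing to leading terms goes back to Malcev \cite{Mal}. The function \(f\) and the two inequalities in the proof of Proposition~\ref{middle} appear in \cite[Section 4]{M} as counts of independent coordinates. Proposition~\ref{constant} is an invariant form of Mayer's use of Cartan's lemma on two columns; compare the rigidity of sub-Grassmannians in \cite{B,H}. The manifolds we arrive at are smooth horizontal Schubert varieties, a class studied in \cite{R,KR}. No result of these papers is assumed.

Section 2 contains the criterion for a subbundle to be constant. Section 3 fixes notation and constructs integral manifolds. The dimension bound is proved in Section 4, and the rest of Theorem~\ref{main} in Section 5.

\section{Families of Subspaces}

Let \(S\) be a connected complex manifold, \(H\) a finite dimensional vector space and \(F\subset S\times H\) a holomorphic subbundle. Differentiating sections along \(X\in T_sS\) gives a linear map \(\theta(X):F_s\to H/F_s\). Define \(F'_s\supset F_s\) by letting \(F'_s/F_s\) be the span of the images of these maps. If its dimension is constant, \(F'\) is a holomorphic subbundle. The bundle \(F\) is constant if and only if \(F'=F\).

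\begin{prop}\label{constant}
Suppose that \(F'\) is a subbundle, and that each \(F_s\) contains a two dimensional subspace \(P\) for which
\[T_sS\longrightarrow\Hom(P,F'_s/F_s),\qquad X\longmapsto\theta(X)|_P\]
is onto. Then \(F'\) is constant.
\end{prop}

\begin{proof}
The derivative of \(F'\) vanishes on \(F\), so it induces maps \(\beta(X):F'_s/F_s\to H/F'_s\). Since mixed partial derivatives commute,
\[\beta(X)\theta(Y)v=\beta(Y)\theta(X)v\qquad(v\in F_s).\]
Let \(v_1,v_2\) be a basis of \(P\). For each \(j\) the vectors \(\theta(Y)v_j\) fill \(F'_s/F_s\), so \(\theta(X)v_j=0\) implies \(\beta(X)=0\). By surjectivity, every tangent vector is the sum of one that kills \(v_1\) and one that kills \(v_2\). Hence \(\beta=0\).
\end{proof}

\section{Variations of Hodge Structure}

\subsection{The Horizontal Distribution}

For the basic facts on period domains see \cite[Section 3]{S}. Let \(Q\) be the polarization on \(H=H_\R\otimes\C\). By \(\Aut(D)\) we mean the full isometry group of \((H_\R,Q)\), which acts transitively on \(D\). At a point \(F\in D\) put
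\[V_i=H^{w-i,i},\qquad F_i=V_0\oplus\cdots\oplus V_i,\qquad F_{-1}=0,\]
and identify \(V_i\) with \(F_i/F_{i-1}\). Since \(F_i^\perp=F_{w-1-i}\), the point is determined by the isotropic flag \(F_0\subset\cdots\subset F_n\). The domain \(D\) is open in the manifold \(\check D\) of all such flags. The stabilizer of \(F\) in \(\Aut(D)\) is \(U(V_0)\times\cdots\times U(V_n)\), times the compact group \(O(b)\) acting on \(V_{n+1}\) if \(w\) is even.

Let \(\g^{-j,j}\) be the space of \(Q\)-skew endomorphisms that send each \(V_i\) into \(V_{i+j}\). The horizontal tangent space at \(F\) is \(\g^{-1,1}\). An element \(X\) of it has blocks \(X_i:V_{i-1}\to V_i\), and \(X_i\) is induced by the derivative of the bundle \(F_{i-1}\) along \(X\). The block \(X_{w+1-i}\) is minus the \(Q\)-transpose of \(X_i\). Thus \(X\) is given by \(X_1,\ldots,X_{n+1}\). These are arbitrary, except that for odd \(w\) the map \(X_{n+1}:V_n\to V_{n+1}=V_n^*\) is symmetric. Two elements \(X,Y\) commute if and only if
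\begin{equation}\label{comm}
X_{i+1}Y_i=Y_{i+1}X_i\qquad(1\leq i\leq n)
\end{equation}
and, when \(w\) is even,
\begin{equation}\label{mid}
Q(X_{n+1}u,Y_{n+1}v)=Q(Y_{n+1}u,X_{n+1}v)\qquad(u,v\in V_n).
\end{equation}

\subsection{Integral Elements and Manifolds}

Let \(N\) be the unipotent group with Lie algebra \(\bigoplus_{j>0}\g^{-j,j}\). The map \(g\mapsto gF\) identifies \(N\) with a neighborhood of \(F\) in \(\check D\). Write \(g^{-1}dg=\sum\omega_j\), where \(\omega_j\) has values in \(\g^{-j,j}\). The horizontal system is generated by the \(\omega_j\) with \(j\geq2\). Modulo these forms, \(d\omega_2\equiv-\omega_1\wedge\omega_1\) and \(d\omega_j\equiv0\) for \(j>2\). So the \emph{integral elements} at \(F\) are the abelian subspaces \(E\subset\g^{-1,1}\). Tangent spaces of germs are integral elements. Conversely, as noted in \cite[Section 3]{M}, the orbit \(\exp(E)F\) is horizontal with tangent space \(E\), because \(\exp(-Y)\,d\exp(Y)=dY\) on \(E\).

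Call \(E\) \emph{flexible} if it is the tangent space of an infinite dimensional family of germs. The next statement generalizes an example in \cite[Section 5]{M}.

\begin{prop}\label{flex}
Let \(E\) be an integral element. If some \(Z\in\g^{-1,1}\setminus E\) commutes with a hyperplane \(K\subset E\), then \(E\) is flexible.
\end{prop}

\begin{proof}
Write \(E=K\oplus\C X\). Let \(\psi(t)\) be any convergent power series with \(\psi(0)=\psi'(0)=0\), and solve \(g^{-1}g'=X+\psi'Z\), \(g(0)=1\), in \(N\). Then \(g(t)\) commutes with \(K\). So the map \(\gamma(Y,t)=\exp(Y)g(t)\), where \(Y\in K\), satisfies
\[\gamma^{-1}d\gamma=dY+(X+\psi'Z)\,dt.\]
Hence \(\gamma F\) is a germ with tangent space \(E\). The part of \(\gamma\) that sends each \(V_i\) to \(V_{i+1}\) is \(Y+tX+\psi(t)Z\). Thus the germ determines the graph of \(\psi\).
\end{proof}

\section{Abelian Subspaces and Dimension Bounds}

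\subsection{The Middle Block}

In this subsection \(w\) is even and \(V=V_{n+1}\). The bound below, and the case of equality for even \(b\), are known from weight two \cite{C,CKT}.

\begin{prop}\label{middle}
Let \(\dim U=p\). The largest dimension of a subspace \(C\subset\Hom(U,V)\) such that
\begin{equation}\label{sym}
Q(Xu,Yv)=Q(Yu,Xv)\qquad(X,Y\in C,\ u,v\in U)
\end{equation}
is \(c(p)\). If \(p>2\) and \(\dim C=c(p)\), there is an isotropic subspace \(L\subset V\) of dimension \(m\) with
\[\Hom(U,L)\subset C\subset\Hom(U,L^\perp).\]
\end{prop}

\begin{proof}
For \(p\leq1\) the condition is empty, so let \(p\geq2\). Then \(c(p)=pm\) for even \(b\), and \(c(p)=pm+1\) for odd \(b\). To attain this value take \(\Hom(U,L)\) with \(L\) maximal isotropic, and for odd \(b\) adjoin one more map into \(L^\perp\).

Now let \(C\) satisfy (\ref{sym}). Choose \(u\neq0\) with \(r=\dim Cu\) as large as possible, and put \(L=(Cu)^\perp\). Evaluating on a basis gives \(\dim C\leq pr\), which is less than \(c(p)\) if \(r<b-m\). So assume \(b-r\leq m\). By (\ref{sym}), every \(X\in C\) with \(Xu=0\) lies in \(\Hom(U/\C u,L)\). Therefore
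\[\dim C\leq r+(p-1)(b-r)=b+(p-2)(b-r)\leq c(p).\]

If equality holds and \(p>2\), then \(\dim L=m\) and \(C\supset\Hom(U/\C u,L)\). Given \(v\in U\) and \(\ell\in L\), choose \(v'\) outside the span of \(u,v\), and then \(X\in C\) with \(Xv=0\) and \(Xv'=\ell\). For all \(Y\in C\) we get \(Q(Yv,\ell)=Q(Xv,Yv')=0\). Thus \(C\subset\Hom(U,L^\perp)\), and in particular \(L\subset L^\perp\).

If \(b\) is even, then \(L^\perp=L\), and \(C=\Hom(U,L)\) by dimension. If \(b\) is odd, \(L^\perp/L\) is a nondegenerate line, and (\ref{sym}) says that the induced maps \(U\to L^\perp/L\) are proportional. So \(C\cap\Hom(U,L)\) has dimension at least \(pm\), and it is all of \(\Hom(U,L)\).
\end{proof}

\subsection{Dimension Bound for Integral Elements}

\begin{defi}
For an integral element \(E\), let \(A_0=0\), and for \(1\leq i\leq n\) let \(A_i\subset V_i\) be the span of the images of the \(X_i\) with \(X\in E\). The \emph{type of \(E\)} is the sequence \(a_i=\dim A_i\). For \(1\leq i\leq n+1\) put
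\[E_i=\{X_i \mid X\in E,\ X_1=\cdots=X_{i-1}=0\}.\]
\end{defi}

The type can be read off from the quotients \(F_i/F_{i-1}\), so complex isometries of \(Q\) preserve it. In particular all tangent spaces of \(\exp(E)F\) have the same type.

\begin{thm}\label{bound}
We have \(d=\max f\), and every reduced optimal type is the type of a \(d\)-dimensional integral element at each point. If \(E\) is an integral element of dimension \(d\), then its type \(a\) is optimal and
\begin{equation}\label{full}
E_i=\Hom(V_{i-1}/A_{i-1},A_i)\quad(1\leq i\leq n),\qquad\dim E_{n+1}=c(u_n).
\end{equation}
\end{thm}

\begin{proof}
Let \(E\) be any integral element. Then \(\dim E=\sum\dim E_i\). If \(X\in E\) has \(X_{i-1}=0\), then (\ref{comm}) gives \(X_iY_{i-1}=0\) for all \(Y\in E\). So the elements of \(E_i\) kill \(A_{i-1}\). For \(i\leq n\) this gives \(E_i\subset\Hom(V_{i-1}/A_{i-1},A_i)\). The space \(E_{n+1}\) consists of symmetric forms on \(U=V_n/A_n\) if \(w\) is odd, and it satisfies (\ref{sym}) on \(U\) if \(w\) is even. In both cases \(\dim E_{n+1}\leq c(u_n)\). Hence \(\dim E\leq f(a)\), and equality forces (\ref{full}).

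Conversely, given a type \(a\), choose subspaces \(A_i\subset V_i\) of dimension \(a_i\). Choose a space \(C\) of middle blocks on \(V_n/A_n\), of the kind just described and of dimension \(c(u_n)\). Then
\begin{equation}\label{model}
\bigoplus_{i=1}^n\Hom(V_{i-1}/A_{i-1},A_i)\ \oplus\ C
\end{equation}
is abelian, since both sides of (\ref{comm}) vanish on it. Its dimension is \(f(a)\), and if \(a\) is reduced its type is \(a\).
\end{proof}

\begin{rem}\label{proj}
Suppose that \(w\) is even, \(\dim E=d\) and \(a_n=0\). The space of all \(X_{n+1}\) with \(X\in E\) satisfies (\ref{sym}) on \(V_n\), and it contains \(E_{n+1}\), which has dimension \(c(h_n)\). By Proposition~\ref{middle} it equals \(E_{n+1}\).
\end{rem}

\subsection{Optimal Types}

For \(1\leq i<n\), the function \(f\) is affine in \(a_i\) with slope \(u_{i-1}-a_{i+1}\).

Any type can be made reduced: for \(i=1,\ldots,n\) in turn, replace \(a_i\) by \(0\) if \(u_{i-1}=0\). No summand of \(f\) decreases in this process, so for an optimal type no summand changes. Thus reduced optimal types exist, and there is a tie as soon as two optimal types differ in some summand.

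We shall use the following condition:
\begin{equation}\label{hyp}
\text{there is no tie, or all Hodge numbers are greater than one.}\tag{$*$}
\end{equation}

\begin{prop}\label{optimal}
Let \(a\) be optimal, and let \(i\) be an index with \(a_i>0\) and \(u_{i-1}>0\).
\begin{enumerate}
\item If \(i=n\) and \(w\) is even, then \(u_n\leq1\).
\item If \eqref{hyp} holds and \(u_{i-1}=1\), then either
\begin{enumerate}
\item \(i<n\) and \(u_i=a_{i+1}=0\), or
\item \(i=n\), \(w\) is even, \(u_n=1\) and \(b>1\).
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
1) As a function of \(p=u_n\), \(f\) is a constant plus \(\phi(p)=c(p)-u_{n-1}p\). This is affine for \(p\geq2\). At a maximum with \(2\leq p<h_n\) the slope would be at most zero, giving \(\phi(p)\leq\phi(2)<\phi(1)\), a contradiction.

2) Suppose that another optimal type differs from \(a\) only in \(a_i\). It has a different summand \(u_{i-1}a_i\), so there is a tie. By \eqref{hyp} we then have \(h_{i-1}>1\), so \(0<a_{i-1}<h_{i-1}\) and \(i\geq2\). The slope \(u_{i-2}-a_i\) of \(f\) in \(a_{i-1}\) must therefore vanish at both types, which is absurd.

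So \(a_i\) is the only maximum point of \(f\) in that variable. If \(i<n\), the slope \(1-a_{i+1}\) must be positive, and (a) follows. If \(i=n\), then \(u_n<h_n\) is the only maximum point of \(c(p)-p\) for \(0\leq p\leq h_n\). For odd \(w\) this function is nondecreasing, so \(w\) is even. Its values at \(0\) and \(1\) are \(0\) and \(b-1\), and \(u_n\leq1\) by 1). This gives (b).
\end{proof}

\section{Rigidity of Maximal Dimensional Variations}

\subsection{Germs of Integral Manifolds}

Let \(S\subset D\) be a connected horizontal submanifold of dimension \(d\). Outside a proper analytic subset, its tangent spaces have a fixed optimal type \(a\), the \emph{general type} of \(S\). On this connected dense open set we have the subbundles \(G_0=0\) and \(G_i=F_{i-1}'\) for \(1\leq i\leq n\). They satisfy
\begin{equation}\label{trap}
F_{i-1}\subset G_i\subset F_i
\end{equation}
and \(G_i/F_{i-1}=A_i\).

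\begin{thm}\label{flat}
If \eqref{hyp} holds, then \(a\) is reduced and the bundles \(G_i\) are constant.
\end{thm}

\begin{proof}
We use induction on \(i\). If \(u_{i-1}=0\), then \(F_{i-1}=G_{i-1}\) is constant, so \(a_i=0\). Whenever \(a_i=0\) we have \(G_i=F_{i-1}'=F_{i-1}\), so \(G_i\) is constant. If \(u_{i-1}\geq2\), take a plane \(P\subset V_{i-1}\) with \(P\cap A_{i-1}=0\). By (\ref{full}), Proposition~\ref{constant} applies to \(F_{i-1}\), and \(G_i\) is constant.

This leaves the two cases of Proposition~\ref{optimal}(2). In case (a), \(G_i=F_i=F_i'\) is constant. In case (b), let \(E\) be a tangent space. By (\ref{full}), \(E_{n+1}=\Hom(V_n/A_n,V_{n+1})\). Apply (\ref{mid}) with \(X_{n+1}\in E_{n+1}\), \(u\in A_n\) and \(v\notin A_n\). The left side vanishes and \(X_{n+1}v\) is arbitrary, so \(Y_{n+1}\) kills \(A_n\) for every \(Y\in E\). The transposed blocks \(Y_{n+2}\) therefore fill exactly \(\Hom(V_{n+1},G_n^\perp/F_{n+1})\). Since \(b\geq2\), Proposition~\ref{constant} shows that \(F_{n+1}'=G_n^\perp\) is constant.
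\end{proof}

Assume \eqref{hyp}. Applying the theorem to \(\exp(E)F\), we see that every integral element \(E\) of dimension \(d\) has reduced type. By Proposition~\ref{optimal}(1), this type satisfies
\begin{equation}\label{zero}
a_n=0\quad\text{if \(w\) is even and \(u_n\geq2\).}
\end{equation}

\begin{defi}
A type is \emph{exceptional} if \(w\) is even and either \(u_n=2\), or \(u_n>2\) and \(b\) is odd. All other types are \emph{standard}.
\end{defi}

\begin{thm}\label{local}
Let \(E\) be an integral element of dimension \(d\) and type \(a\).
\begin{enumerate}
\item If \eqref{hyp} holds and \(a\) is standard, then \(E\) has the form \eqref{model} and is the tangent space of exactly one germ.
\item If \(a\) is exceptional and \(a_n=0\), then \(E\) is flexible. Under \eqref{hyp} the condition \(a_n=0\) is automatic.
\end{enumerate}
\end{thm}

\begin{proof}
1) Let \(S\) be a connected horizontal submanifold with tangent space \(E\). Its general type \(\tilde a\) is standard. Otherwise \(\tilde a_n=0\) by (\ref{zero}), so \(a_n=0\) by continuity, and \(a\) would be exceptional.

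By Theorem~\ref{flat} the subspaces \(G_1,\ldots,G_n\) are constant. Put \(p=h_n-\tilde a_n\). If \(w\) is even and \(p>2\), we add one more subspace. In this case \(b\) is even. By (\ref{zero}), Remark~\ref{proj} and Proposition~\ref{middle}, the middle blocks at a general point fill \(\Hom(V_n,L)\) with \(L\) maximal isotropic. So \(G_{n+1}=F_n'\) is isotropic, and it is constant by Proposition~\ref{constant}.

Let \(M\subset\check D\) be the set of flags that satisfy (\ref{trap}) for all these fixed subspaces. By continuity \(S\subset M\). A point of \(M\) consists of independent choices of \(F_{i-1}/G_{i-1}\subset G_i/G_{i-1}\) for \(1\leq i\leq n\), and of the \(p\)-plane \(F_n/G_n\). The first \(n\) choices range over Grassmannians. The last ranges over
\begin{itemize}
\item the Lagrangian Grassmannian of \(G_n^\perp/G_n\), if \(w\) is odd;
\item a point, or the quadric of isotropic lines in \(G_n^\perp/G_n\), if \(w\) is even and \(p=0\) or \(1\);
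\item the Grassmannian of \(p\)-planes in \(G_{n+1}/G_n\), if \(w\) is even and \(p>2\).
\end{itemize}
In each case the last factor has dimension \(c(p)\). So \(M\) is a manifold of dimension \(f(\tilde a)=d\), and \(S\) is open in \(M\).

At every point of \(S\), the tangent space of this product has the form (\ref{model}) with \(A_i=G_i/F_{i-1}\). In the third case its last summand is \(\Hom(V_n,G_{n+1}/F_n)\). Since \(\tilde a\) is reduced, the images of the \(i\)-th blocks span \(G_i/F_{i-1}\). Hence \(a=\tilde a\), and \(E\) determines all the \(G_i\). It therefore determines \(M\) and the germ of \(S\).

2) Regard a map \(Z:V_n\to V_{n+1}\) as an element of \(\g^{-1,1}\) whose first \(n\) blocks vanish. Since \(a_n=0\), it commutes with \(Y\in E\) as soon as (\ref{mid}) holds. If \(h_n=2\), this is a single linear equation in \(Y\), and we take any \(Z\notin E_{n+1}\). If \(h_n>2\) and \(b\) is odd, let \(L\) be given by Proposition~\ref{middle} for \(E_{n+1}\). Then \(\Hom(V_n,L)\) has codimension one in \(E_{n+1}\) and codimension \(h_n\) in \(\Hom(V_n,L^\perp)\). Take \(Z\in\Hom(V_n,L^\perp)\setminus E_{n+1}\). It commutes with all \(Y\in E\) such that \(Y_{n+1}(V_n)\subset L\), and these form a hyperplane by Remark~\ref{proj}. In both cases Proposition~\ref{flex} applies. The last assertion is (\ref{zero}).
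\end{proof}

\subsection{Maximal Dimensional Integral Elements}

\begin{thm}\label{congruent}
If \eqref{hyp} holds, any two integral elements of dimension \(d\) with the same standard type are congruent under \(\Aut(D)\). So are the germs tangent to them.
\end{thm}

\begin{proof}
We may assume that both elements lie at the same point. By the preceding proof, each is determined by its subspaces \(A_i\), together with a maximal isotropic \(L\subset V_{n+1}\) if \(w\) is even and \(u_n>2\). The group \(U(V_i)\) is transitive on subspaces of dimension \(a_i\). When \(L\) occurs, \(b\) is even, and \(V_{n+1}=L\oplus\bar L\) because \(Q\) is definite on the real points of \(V_{n+1}\). So \(L\) amounts to an orthogonal complex structure on \(\R^b\), and \(O(b)\) is transitive on these. The statement about germs follows from Theorem~\ref{local}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
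Theorem~\ref{bound} gives \(d=\max f\). If there is a tie, it also gives two \(d\)-dimensional integral elements of different types at each point. Their germs \(\exp(E)F\) are not congruent.

Suppose that there is no tie, and let \(a\) be the reduced optimal type. Then \eqref{hyp} holds, so every integral element of dimension \(d\) has type \(a\). If \(d\) equals \(q_1^{even}\), \(q_2^{even}\) or \(q_3^{even}\), then \(a\) is the corresponding type in (\ref{three}), and \(u_n\) is \(0\), \(h_n\) or \(1\) respectively. So part (2) follows from Theorem~\ref{congruent}, and part (3) from Theorem~\ref{local}(2).

In part (1) the type is standard, and we claim that each \(a_i\) is \(0\) or \(h_i\). If \(i<n\) and \(0<a_i<h_i\), the slope of \(f\) in \(a_i\) vanishes, and replacing \(a_i\) by \(0\) gives a tie. For \(i=n\geq1\), the function \(f\) is strictly convex in \(a_n\) when \(w\) is odd, and \(a_n=h_n\) when \(w\) is even. This proves the claim. Each \(G_i\) is therefore \(F_{i-1}\) or \(F_i\), as prescribed by \(a\). So the manifolds \(M\) are the fibers of one map on \(\check D\), which forgets part of the flag. This map is equivariant and hence has constant rank. Its fibers foliate \(D\), and every germ of dimension \(d\) is open in one of them.
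\end{proof}

\begin{ex}\label{examples}
Ties occur under each set of hypotheses in \cite[Theorem 1.1]{M}; the first counterexamples are due to Robles \cite{R}. In the table \(n=1\), so \(f=h_0(h_1-p)+c(p)\) with \(p=u_1\), and every type is reduced.
\[
\begin{array}{c|c|c}
\text{Hodge numbers}&f\text{ at }p=0,1,\ldots&\text{parts of Mayer's statement that fail}\\ \hline
(2,3,3,2)&6,\ 5,\ 5,\ 6&\text{1(a)}\\
(2,2,2,2,2)&4,\ 4,\ 2&\text{1(b)}\\
(2,3,8,3,2)&6,\ 12,\ 10,\ 12&\text{2(a), 2(b)}\\
(2,3,9,3,2)&6,\ 13,\ 11,\ 13&3
\end{array}
\]
In the last line \(d=q_2^{even}=13\), but by Theorem~\ref{local}(1) a \(13\)-dimensional integral element with \(p=1\) is tangent to only one germ. Part (3) also fails without the hypothesis \(h_n>1\), since for Hodge numbers \((1,b,1)\) the whole domain is horizontal.
\end{ex}

\begin{rem}
One must maximize \(f\) over all types, because \(d\) can exceed the bound stated in \cite[Section 4]{M}. For the Hodge numbers \((3,2,2,3,10,3,2,2,3)\), the three numbers \(q_j^{even}\) are \(12\), \(19\) and \(20\), while \(f(0,2,0,0)=21\). Theorems~\ref{local} and \ref{congruent} cover such cases too.
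\end{rem}

\begin{rem}
The positivity of \(h_0,\ldots,h_n\) was used only to know that the types (\ref{three}) are reduced. Without it one passes to their reductions. This keeps the last entry if that entry is zero or if \(h_{n-1}>0\). So Theorem~\ref{main} allows vanishing Hodge numbers, provided that \(b>0\) in even weight, and that \(h_{n-1}>0\) in the statements involving \(q_1^{even}\) and \(q_3^{even}\).
\end{rem}

\end{document}
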